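\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\renewcommand{\phi}{\varphi}

\title{Poisson Hail under a Hot Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hailstones with random footprints and heights fall on $\R^d$ according to a Poisson rain, and two overlapping stones may not melt at the same time. We solve the version of this queue in which the heat comes from above, so that the latest arrivals have preemptive priority. In every dimension, the queue is stable at arrival rate $\lambda$ if and only if the Mayer series of an associated hard-core gas converges at activity $-\lambda$. The critical rate $\lambda_c$ is therefore the radius of convergence of this series, which is also the threshold in the Lov\'asz local lemma. The steady state is explicit, and the stones in service form Shearer's point process. For balls, $\lambda_c>0$ exactly when the volume, weighted by the height, has an exponential moment. For convex stones whose sizes are bounded above and below, the mean sojourn time is $O((\lambda_c-\lambda)^{-1/(d+1)})$. This exponent is attained for $d=1$, and it bounds the singularity of the hard-sphere gas at negative activity.
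\end{abstract}

{\bf Keywords:} Poisson rain, random closed sets, hard exclusion, priority service, stability, insensitivity, heaps of pieces, Mayer series, Shearer's point process, heavy traffic.

\section{Introduction}

The Poisson hail of Baccelli and Foss \cite{BF} is a queue whose server is the space $\R^d$. Its customers, or \emph{stones}, arrive at the points $(z,t)$ of a Poisson process of intensity $\lambda$ in $\R^d\times\R$. Each stone brings an independent copy of a pair $(C,\sigma)$:
\begin{itemize}
\item $C$ is a random compact set containing the origin, with diameter $\xi$ and volume $|C|$. The \emph{footprint} of the stone is $z+C$.
\item $\sigma>0$ is the \emph{height} of the stone, that is, the amount of service it needs.
\end{itemize}
Two stones \emph{overlap} if their footprints intersect, and they may then never be served together. In \cite{BF} the ground is hot, so the pile melts from below and service is first come, first served (FCFS). Here the heat comes from the sky. A new stone lands on top of all the stones present that it overlaps. A stone melts at speed 1 as long as nothing lies on top of it, and keeps its residual height otherwise. This is the preemptive-resume last come, first served discipline.

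The variables $C$ and $\sigma$ may be dependent. We assume throughout that
\begin{equation}\label{standing}
\E\sigma<\infty,\qquad \E\xi^{2d}<\infty,\qquad \PP(C\text{ has non-empty interior})>0.
\end{equation}
As in \cite{BF}, the system is \emph{stable} if, when it starts empty, the numbers of stones that meet finitely many given bounded Borel sets converge jointly in distribution to a finite limit.

Baccelli and Foss ask which disciplines other than FCFS, priorities for instance, admit a steady state. They also ask how the stones in service compare with the classical exclusion processes. We take up the following questions for the priority rule above:
\begin{itemize}
\item For exactly which values of $\lambda$ is the system stable?
\item What is the law of the steady state, and of the stones in service?
\item How fast do the delays grow near the critical rate?
\end{itemize}
We answer the first two questions completely. For the third we give an upper bound in every dimension and an exact formula on the line. We do not settle the corresponding questions for FCFS.

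For FCFS, stability at small $\lambda$ was proved in \cite{BF} when $\xi^d$ and $\sigma$ have exponential moments, and in \cite{FKM} when $\xi$ and $\sigma$ have moments of order $d+1+\varepsilon$. The latter paper also gives unstable examples with moments of order $d+1-\varepsilon$. The critical moments are studied further in \cite{MW}, and shape theorems are proved in \cite{BCF}. These works give no formula for the critical rate or for the stationary law.

Our solution joins two classical subjects. One is the product form of the single-server last come, first served queue \cite{Kelly}. The other is the theory of heaps of pieces \cite{CF,Viennot} and of the hard-core gas at negative activity. For finitely many types of pieces, the law on heaps that we obtain is studied in \cite{AM}. The alternating signs of the Mayer series, and its relation to the first negative zero of the partition function, go back to \cite{Groeneveld,Penrose}. The link with the local lemma is due to \cite{Shearer,SS}, and to \cite{HT} in the continuum. To our knowledge, it is new that these objects solve a spatial queue, and so is the exponent bound of Theorem \ref{thheavy}.

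Section \ref{secmain} states the results. Section \ref{secevol} constructs the dynamics, and Section \ref{secheaps} solves the model in a bounded window. Section \ref{secspace} passes to the whole space, and Section \ref{secheavy} deals with heavy traffic. Section \ref{secline} treats the line, the grid and a first fit variant.

\section{Main Results}\label{secmain}

A \emph{position} is a pair $x=(z,C)$, and $F_x=z+C$ is its footprint. For $A\subset\R^d$, let $[A]$ be the set of positions whose footprint meets $A$. A point is identified with the corresponding singleton. The \emph{load} is the measure on positions
\[
\rho(dx)=\lambda\,dz\,\nu(dC),\qquad\text{where }\ \nu(dC)=\E[\sigma;\,C\in dC].
\]
For a measure $m$ on positions, $m^A$ is its restriction to the complement of $[A]$. For a closed cube $\Lambda$, $m_\Lambda$ is its restriction to the positions with $F_x\subset\Lambda$.

A \emph{packing} is a family of positions no two of which overlap. For a finite measure $m$, let
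\[
Z(m)=\sum_{k\ge0}\frac{(-1)^k}{k!}\,m^{\otimes k}\{(x_1,\dots,x_k)\text{ is a packing}\}.
\]
Thus $Z(\rho_\Lambda)$ is the partition function, at activity $-\lambda$, of the hard-core gas in $\Lambda$ whose particles have shapes distributed according to $\nu$. Let $\lambda_\Lambda\in(0,\infty]$ be its smallest positive zero as a function of $\lambda$, and let
\[
\lambda_c=\inf_\Lambda\lambda_\Lambda .
\]
The \emph{Mayer series} $\eta(\zeta)=\sum_{k\ge1}\eta_k\zeta^k$ is the expansion, in powers of the activity $\zeta$, of the probability that this gas covers the origin. Precisely, $\eta(-\lambda)$ is the coefficientwise limit of
\[
1-Z(\rho_\Lambda^{0})/Z(\rho_\Lambda)\qquad\text{as }\Lambda\uparrow\R^d .
\]
We shall see that the limits exist, with $(-1)^{k-1}\eta_k\in[0,\infty]$. For balls of a fixed radius and $\E\sigma=1$, this is the usual expansion of the packing fraction of hard spheres.

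\begin{theorem}\label{thmain}
The system is stable if and only if the series $\eta(-\lambda)$ converges. The radius of convergence of $\eta$ is $\lambda_c$, so the system is stable for $\lambda<\lambda_c$ and unstable for $\lambda>\lambda_c$. In the stable case the stationary regime is unique. In the unstable case the number of stones meeting any given ball tends to infinity in probability.
\end{theorem}

In the stationary regime, let $N(A)$ be the number of stones present at time 0 that meet $A$, and let $v(A)=\PP(N(A)=0)$.

\begin{theorem}\label{thlaw}
Assume that the system is stable. The stationary regime has the following properties.
\begin{enumerate}
\item For every measurable function $s$ from positions to $[0,1]$,
\[
\E\prod_{i\text{ present}}s(x_i)=\lim_{\Lambda\uparrow\R^d}\frac{Z(\rho_\Lambda)}{Z(s\rho_\Lambda)} .
\]
\item The positions of the stones in service form a point process whose $k$-th factorial moment measure is the restriction of $\rho^{\otimes k}$ to packings. If $S$ is a set of positions with footprints in a fixed cube, the probability that this process has no point in $S$ is $Z(1_S\rho)$.
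\item A stone with mark $(C,\sigma)$ has mean sojourn time $\sigma/v(C)$, for almost every mark.
\item The number $N(0)$ of stones above a point is geometric on $\{0,1,\dots\}$, with mean $-\eta(-\lambda)$. If $A$ is bounded and $1<s<\lambda_c/\lambda$, then $\E s^{N(A)}<\infty$.
\end{enumerate}
\end{theorem}

The law of the positions thus depends on the heights only through $\E[\sigma\mid C]$. The process in Assertion 2 is \emph{Shearer's point process}, which is constructed in \cite{HT} from its void probabilities. Outside the hard core, its correlation functions of all orders are those of a Poisson process. Its restrictions to sets of positions that cannot overlap one another are independent. By contrast, the Mat\'ern processes I and II for equal balls have pair correlation greater than 1 near contact.

\begin{theorem}\label{thtail}
If $\E[\sigma e^{c\xi^d}]<\infty$ for some $c>0$, then $\lambda_c>0$. Conversely, if $\lambda_c>0$, then $\E[\sigma e^{c|C|}]<\infty$ for some $c>0$.
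\end{theorem}

For balls or cubes the two conditions coincide. The light-tail assumption of \cite{BF} on $\xi^d$, weighted by $\sigma$, is then necessary as well as sufficient. On the other hand, for bounded footprints a finite mean height is enough.

\begin{theorem}\label{thheavy}
Assume that there are constants $\kappa,R>0$ such that $C$ is a.s.\ convex, contains a ball of radius $2\kappa$, and has diameter at most $R$. Then there is a constant $K$ such that, for all $\lambda<\lambda_c$, both $\E N(0)$ and the mean sojourn time are at most
\[
K(\lambda_c-\lambda)^{-1/(d+1)} .
\]
\end{theorem}

\section{Evolution Equations}\label{secevol}

Stone $i$ has arrival time $t_i$, position $x_i$, height $\sigma_i$ and departure time $D_i\le\infty$. It is \emph{present} on $[t_i,D_i)$. Write $j\succ i$ if $t_j>t_i$ and the two stones overlap. The discipline is expressed by the equations
\begin{equation}\label{evol}
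D_i=\inf\Big\{t\ge t_i:\ \mathrm{Leb}\Big([t_i,t]\setminus\bigcup_{j\succ i}[t_j,D_j)\Big)\ge\sigma_i\Big\}.
\end{equation}
We consider them for the rain on the whole time axis, and also for subsets of this rain.

\begin{lem}\label{lemconstr}
Almost surely, the equations (\ref{evol}) have a unique solution, for the rain and for each of its subsets. Moreover:
\begin{enumerate}
\item $D_i$ depends only on stone $i$ and on later stones;
\item deleting stones does not increase the departure time of any remaining stone;
\item if subsets increase to the whole rain, then for all $i$ and $T$ the corresponding values of $D_i\wedge T$ are eventually equal to its value for the whole rain.
\end{enumerate}
\end{lem}

{\sc Proof.} Let $w=(1+\xi)^d$. The centres $z$ for which $z+C'$ meets a given translate of $C$ form a set of volume at most $2^d(\xi+\xi')^d\le2^dww'$. By the Mecke formula, the mean number of chains $i\prec j_1\prec\dots\prec j_k$ with $t_{j_k}<T$, given stone $i$, is at most
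\[
w_i\,\big(2^d\lambda(T-t_i)\E w^2\big)^k/k! .
\]
This is summable in $k$. So each stone has finitely many such descendants before each time $T$. Equation (\ref{evol}) determines $D_i\wedge T$ by a finite recursion over these descendants, starting from the latest one. The right-hand side of (\ref{evol}) is non-decreasing in the union which appears there. All the assertions follow. \hfill$\Box$

The solution on the whole time axis commutes with time shifts and is the unique stationary regime. It is defined even when $N(A)=\infty$.

By Assertion 1, the system started empty at time $-t$ is obtained from the stationary one by erasing the stones that arrived before $-t$. Its counts at time 0 therefore increase, as $t\to\infty$, to the counts $N(A)$. Hence \emph{the system is stable if and only if $N(A)<\infty$ a.s.\ for all bounded $A$.}

The next lemma also applies when the intensity of the rain is multiplied by a bounded function of the position.

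\begin{lem}\label{lem01}
Let $A$ be compact. If $v(A)>0$, then $N(A)<\infty$ a.s. If $v(A)=0$, then $N(A)=\infty$ a.s.
\end{lem}

{\sc Proof.} Stones meeting $A$ arrive at a finite rate. So if finitely many of them are present at some time, the same holds at all later times. By stationarity and ergodicity, $\PP(N(A)<\infty)$ is 0 or 1. This gives the first assertion.

Suppose that $N(A)<\infty$ a.s. Then every stone meeting $A$ leaves eventually, since otherwise, by ergodicity, infinitely many stones that never leave would have arrived before time 0. So there is a $T$ such that, with positive probability, all the stones present at time 0 and meeting $A$ have left by time $T$.

Delete the stones that meet $A$ and arrive during $(0,T]$. By monotonicity, with positive probability no stone of the reduced system meets $A$ at time $T$. The event that there was nothing to delete has positive probability and is independent of the reduced rain. Hence $v(A)>0$. \hfill$\Box$

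\section{Hail in a Bounded Window}\label{secheaps}

\subsection{Heaps}

A \emph{heap} is a finite family of positions together with an acyclic orientation of its overlap graph. Each edge points from the lower stone to the upper one. \emph{Bottom} stones have no incoming edge and \emph{top} stones have no outgoing edge. The $m$-\emph{weight} of a set of heaps is
\[
\sum_{k\ge0}\frac1{k!}\int\#\{\text{orientations on }x_1,\dots,x_k\text{ giving a heap in the set}\}\,dm^{\otimes k}.
\]
Let $H(m)$ be the weight of all heaps, and $U(A;m)$ the weight of the heaps whose bottom stones all meet $A$. The empty heap is counted in both. These quantities lie in $[1,\infty]$, increase with $m$ and $A$, and are continuous along increasing sequences of measures. Note that $H(m)=U(\R^d;m)$.

The following factorizations are standard for discrete heaps \cite{Viennot}.

\begin{lem}\label{lemheap}
For all closed sets $A,A'$ and all points $o$,
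\begin{align}
U(A\cup A';m)&=U(A;m)\,U(A';m^A)\le U(A;m)\,U(A';m),\label{chain}\\
H(m)&=U(A;m)\,H(m^A),\label{ratio}\\
U(o;m)&=1+\int_{[o]}U(F_y;m)\,m(dy).\label{point}
\end{align}
Moreover, the weight of the heaps with one marked stone, located in $dy$, is
\begin{equation}\label{marked}
H(m)\,U(F_y;m)\,m(dy).
\end{equation}
\end{lem}

{\sc Proof.} Given some stones of a heap, call \emph{upper part} the set of all stones reachable from them by oriented paths, the given stones included. Every edge between the upper part and the rest points into the upper part. So the heap is recovered from the two parts, and the weights of the parts multiply.

For (\ref{chain}), start from the stones meeting $A$. The upper part is an arbitrary heap whose bottom stones meet $A$. The rest is an arbitrary heap of stones missing $A$ whose bottom stones meet $A'$. The case $A'=\R^d$ is (\ref{ratio}).

A heap with a single bottom stone $y$ consists of $y$ placed under an arbitrary heap whose bottom stones meet $F_y$. Since two stones containing $o$ overlap, this gives (\ref{point}). Taking the upper part of the marked stone gives (\ref{marked}). \hfill$\Box$

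\subsection{The Stationary Law}

Keep only the stones with footprint in a cube $\Lambda$, and multiply their intensity by a bounded function of the position. Let $\beta(dx,d\sigma)$ be the resulting arrival rate, a finite measure, and let $m(dx)=\int\sigma\,\beta(dx,d\sigma)$ be the load.

The state of this system is a heap, oriented from older to younger stones, in which each stone carries its height $\sigma$ and its residual height $r$. The stones in service are the top stones. Let $\mu$ be the measure on states defined like the weight above, with $m$ replaced by
\[
\beta(dx,d\sigma)\,1_{\{0<r\le\sigma\}}\,dr .
\]
Its total mass is $H(m)$.

\begin{prop}\label{propwindow}
If $H(m)<\infty$, the stationary state is a.s.\ finite and has law $\mu/H(m)$.
\end{prop}

The proof is given in the Appendix. We draw three consequences.

First, by (\ref{ratio}), the probability that no stone meets $A$ is
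\begin{equation}\label{bare}
H(m^A)/H(m)=1/U(A;m).
\end{equation}

Second, $k$ given stones are all top stones if and only if they form a packing and all their edges point towards them. The orientation of the other stones is then arbitrary. So the $k$-th factorial moment measure of the stones in service is the restriction of $m^{\otimes k}$ to packings. By inclusion--exclusion, which converges absolutely,
\begin{equation}\label{void}
\PP(\text{no stone in service lies in }S)=Z(1_Sm).
\end{equation}
A heap with no top stone is empty. We thus recover the inversion formula of \cite{CF}:
\begin{equation}\label{inversion}
Z(m)=1/H(m)\qquad\text{whenever }H(m)<\infty .
\end{equation}

Third, $H(\rho_\Lambda)$ is a power series in $\lambda$ with non-negative coefficients. Its radius of convergence is positive, since $k$ stones have at most $k!$ acyclic orientations. If finite, this radius is a singular point by Pringsheim's theorem. As $Z(\rho_\Lambda)$ is entire in $\lambda$, (\ref{inversion}) shows that the radius is $\lambda_\Lambda$. Hence
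\begin{equation}\label{radius}
H(\rho_\Lambda)<\infty\ \text{ for }\lambda<\lambda_\Lambda,\qquad
H(\rho_\Lambda)\to\infty\ \text{ as }\lambda\uparrow\lambda_\Lambda<\infty .
\end{equation}

\begin{lem}\label{lemgeom}
Let $\lambda<\lambda_\Lambda$. In the window $\Lambda$, the number of stones above the origin is geometric, and
\[
U(0;\rho_\Lambda)\le(1-\lambda/\lambda_\Lambda)^{-1}.
\]
\end{lem}

{\sc Proof.} Let $m_s$ be $\rho_\Lambda$ multiplied by $s$ on $[0]$. A packing has at most one stone in $[0]$, so $Z(m_s)=Z(m_0)(1-sp)$ for some $p$. The generating function of the number of stones above the origin is
\[
\frac{H(m_s)}{H(m_1)}=\frac{1-p}{1-sp},\qquad 0\le s\le1,
\]
and $U(0;\rho_\Lambda)=1/(1-p)$. For $1\le s<\lambda_\Lambda/\lambda$ we have $H(m_s)\le H(s\rho_\Lambda)<\infty$, hence $Z(m_s)>0$ and $sp<1$. Therefore $p\le\lambda/\lambda_\Lambda$. \hfill$\Box$

\section{Hail in the Whole Space}\label{secspace}

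By Lemma \ref{lemconstr}, the set of stones present at time 0 in the window $\Lambda$ increases, as $\Lambda\uparrow\R^d$, to the set of stones present in the whole system. So (\ref{bare}) gives, for compact $A$,
\begin{equation}\label{vU}
v(A)=1/U(A;\rho)\qquad\text{if }\lambda<\lambda_\Lambda\text{ for all }\Lambda .
\end{equation}
Both $v(A)$ and $U(A;\rho)$ are invariant under translations of $A$.

\subsection{Proof of Theorem \ref{thmain}}

{\em Step 1. If $\lambda\ge\lambda_\Lambda$ for some $\Lambda$, then $U(B;\rho)=\infty$ and $v(B)=0$ for every ball $B$.}

Cover $\Lambda$ by translates $B_1,\dots,B_n$ of $B$. Let $\rho'$ be the load at a rate $\lambda'<\lambda_\Lambda$. By (\ref{chain}),
\[
H(\rho'_\Lambda)=U(\Lambda;\rho'_\Lambda)\le\prod_{l=1}^nU(B_l;\rho'_\Lambda).
\]
Each factor is at most $U(B;\rho)$. By (\ref{bare}) and Assertion 2 of Lemma \ref{lemconstr}, it is also at most $1/v(B)$. The left-hand side tends to infinity as $\lambda'\uparrow\lambda_\Lambda$, by (\ref{radius}). This proves the claim.

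{\em Step 2. The dichotomy.} Suppose that $U(B;\rho)<\infty$ for some ball $B$. By Step 1, $\lambda<\lambda_\Lambda$ for all $\Lambda$. By (\ref{chain}), $U(A;\rho)<\infty$ for every compact $A$. Then (\ref{vU}) and Lemma \ref{lem01} show that the system is stable.

Suppose instead that $U(B;\rho)=\infty$ for every ball. Then $v(B)=0$, either by Step 1 or by (\ref{vU}). So $N(B)=\infty$ a.s., and the number of stones meeting $B$ in the system started empty tends to infinity in probability.

{\em Step 3. From balls to points.} If $U(B;\rho)<\infty$ for some ball, then $U(0;\rho)<\infty$. Conversely, (\ref{point}) reads
\begin{equation}\label{pointint}
U(0;\rho)=1+\lambda\int|C|\,U(C;\rho)\,\nu(dC).
\end{equation}
If this is finite, then by (\ref{standing}) we have $U(C;\rho)<\infty$ for some $C$ which contains a ball. So the system is stable if and only if $U(0;\rho)<\infty$.

{\em Step 4. The Mayer series.} By (\ref{ratio}) and (\ref{inversion}), $Z(\rho^0_\Lambda)/Z(\rho_\Lambda)=U(0;\rho_\Lambda)$ for small $\lambda$. The coefficients of this power series in $\lambda$ are non-negative and increase to those of $U(0;\rho)$. Hence, coefficient by coefficient,
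\begin{equation}\label{mayer}
-\eta(-\lambda)=U(0;\rho)-1 .
\end{equation}
With Step 3, this proves the stability criterion. The series converges for $\lambda<\lambda_c$ by Lemma \ref{lemgeom}, and diverges for $\lambda>\lambda_c$ by Steps 1 and 3. Uniqueness was shown in Lemma \ref{lemconstr}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thlaw}}

By the previous proof, stability implies that $\lambda<\lambda_\Lambda$ for all $\Lambda$, also when $\lambda=\lambda_c$. So Proposition \ref{propwindow} applies in every window.

In the window $\Lambda$, the expectation in Assertion 1 equals $H(s\rho_\Lambda)/H(\rho_\Lambda)$. Use (\ref{inversion}) and let $\Lambda$ increase.

For Assertion 2, fix a cube $\Lambda_0$. By (\ref{void}), the stones in service with footprint in $\Lambda_0$ form a simple point process which has the same law in all windows $\Lambda\supset\Lambda_0$. This law has the required void probabilities and factorial moments. In the whole system, finitely many stones present meet $\Lambda_0$. By Lemma \ref{lemconstr}, the same stones meeting $\Lambda_0$ are present in all large windows, so the same stones with footprint in $\Lambda_0$ are in service. This proves Assertion 2.

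Let $\alpha(dx,d\sigma)$ be the arrival rate in the whole space. By Proposition \ref{propwindow}, (\ref{marked}) and monotone convergence, the stones present have intensity
\[
\sigma\,U(F_x;\rho)\,\alpha(dx,d\sigma).
\]
By Campbell's formula, this intensity is also $\alpha(dx,d\sigma)$ times the mean sojourn time of a stone $(x,\sigma)$. With (\ref{vU}), this gives Assertion 3.

The variable $N(0)$ is a finite increasing limit of geometric variables, so it is geometric. Its mean is $1/v(0)-1$, which is $-\eta(-\lambda)$ by (\ref{mayer}). Finally, let $A$ be compact and $1<s<\lambda_c/\lambda$, and let $m$ be $\rho_\Lambda$ multiplied by $s$ on $[A]$. In the window $\Lambda$, the expectation of $s^{N(A)}$ is
\[
\frac{H(m)}{H(\rho_\Lambda)}=\frac{U(A;m)\,H(\rho^A_\Lambda)}{H(\rho_\Lambda)}\le U(A;s\rho).
\]
The bound is finite because the system is stable at rate $s\lambda$. Monotone convergence completes the proof. \hfill$\Box$

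\subsection{Proof of Theorem \ref{thtail}}

We use the Koteck\'y--Preiss criterion, in the following special case of \cite[Theorem 1]{Ueltschi}. If $a\ge0$ is measurable, $\int e^a\,dm<\infty$, and $\int_{[F_x]}e^{a}\,dm\le a(x)$ for all $x$, then $Z(m)\ne0$.

Take $a=c'w$, where $w=(1+\xi)^d$ and $c'>0$ is so small that $\E[\sigma we^{c'w}]<\infty$. By the volume bound in the proof of Lemma \ref{lemconstr},
\[
\int_{[F_x]}e^a\,d\rho\le2^d\lambda\,w(x)\,\E[\sigma we^{c'w}] .
\]
This is at most $a(x)$ for all $\lambda$ below a constant that does not depend on the window. Hence $\lambda_c>0$.

Conversely, let $0<\lambda<\lambda_c$. Every stone stays for a time at least equal to its height. The number of stones centred in $C$ that arrived less than their height ago is Poisson with mean $\lambda|C|\E\sigma$, and all these stones meet $C$. So $v(C)\le e^{-\lambda|C|\E\sigma}$. By Theorem \ref{thlaw}, the mean number of stones present with centre in a unit cube is finite and equals $\lambda\E[\sigma/v(C)]$. Hence $\E[\sigma e^{c|C|}]<\infty$ for $c=\lambda\E\sigma$. \hfill$\Box$

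\section{Heavy Traffic}\label{secheavy}

We now prove Theorem \ref{thheavy}. Under its assumptions $0<\lambda_c<\infty$: the first inequality is Theorem \ref{thtail}, and the second follows from Lemma \ref{lemgeom} and (\ref{point}). Fix $\lambda<\lambda_c$, and let
\[
u=U(0;\rho)=1+\E N(0),\qquad u_0(o)=U(o;\rho^0),\quad o\in\R^d .
\]
Thus $u_0(o)-1$ is the mean number of stones above $o$ when the stones containing the origin are removed from the rain. We have $u_0(o)\le u<\infty$ and $u_0(0)=1$.

The first step shows that $u_0$ grows at most linearly, at a rate that does not depend on $\lambda$. Removing the stones above a single point therefore relieves the pile up to a distance of order $u$. The second step turns this into a differential inequality for $u$.

\begin{lem}\label{lemlip}
If $|o-o'|\le\kappa$, then $u_0(o)\le u_0(o')+2^d$.
\end{lem}

{\sc Proof.} Let $y$ be a position and $b$ any point of $F_y$. Apply (\ref{chain}) with $A=\{b\}$ and $A'=F_y$, first to $\rho^0$ and then to $\rho$:
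\begin{equation}\label{steer}
U(F_y;\rho^0)=u_0(b)\,U(F_y;\rho^{\{0,b\}})\le u_0(b)\,U(F_y;\rho^{b})=u_0(b)\,\frac{U(F_y;\rho)}{u}.
\end{equation}
The last equality uses $U(b;\rho)=u$, which is translation invariance.

We are free to choose $b$. For $y\in[o]$, take $b=o'$ if $F_y$ contains the ball $B(o,\kappa)$, and $b=o$ otherwise.

By (\ref{point}), the measure $u^{-1}U(F_y;\rho)\rho(dy)$ on $[o]$ has mass $(u-1)/u<1$. Let $p$ be the fraction of this mass carried by the footprints containing $B(o,\kappa)$. For a given shape $C$, the density $U(z+C;\rho)$ does not depend on $z$. If $B(c_0,2\kappa)\subset C$, then by convexity $B((c+c_0)/2,\kappa)\subset C$ for every $c\in C$. So the points $c$ with $B(c,\kappa)\subset C$ fill at least a fraction $2^{-d}$ of $C$. It follows that $p\ge2^{-d}$.

Now (\ref{point}) for $\rho^0$, together with (\ref{steer}), gives
\[
u_0(o)\le1+p\,u_0(o')+(1-p)\,u_0(o).
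\]
Since $u_0(o)$ is finite, $u_0(o)\le u_0(o')+1/p$. \hfill$\Box$

Walking from $o$ to the origin in steps of length at most $\kappa$, we get
\begin{equation}\label{linear}
u_0(o)\le2^{d+1}+2^d|o|/\kappa .
\end{equation}

\begin{lem}\label{lemdiff}
$\displaystyle\quad\frac\lambda u\,\frac{du}{d\lambda}\ge R^{-d}\int_{\R^d}\big(u-u_0(o)\big)\,do .$
\end{lem}

{\sc Proof.} By (\ref{ratio}), $\log U(0;\rho_\Lambda)=\log H(\rho_\Lambda)-\log H(\rho^0_\Lambda)$. Applying $\lambda\,d/d\lambda$ to the weight of the heaps amounts to marking one stone. So by (\ref{marked}), $\lambda\frac{d}{d\lambda}\log U(0;\rho_\Lambda)$ is the total mass of
\[
M(dy)=U(F_y;\rho_\Lambda)\,\rho_\Lambda(dy)-U(F_y;\rho^0_\Lambda)\,\rho^0_\Lambda(dy).
\]
This measure is non-negative, and $|F_y|\le R^d$. Its total mass is therefore at least
\[
R^{-d}\int|F_y|\,M(dy)=R^{-d}\int M([o])\,do
=R^{-d}\int\big(U(o;\rho_\Lambda)-U(o;\rho^0_\Lambda)\big)\,do,
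\]
where we used (\ref{point}). Let $\Lambda\uparrow\R^d$. The coefficients of the power series $U(0;\rho_\Lambda)$ increase to those of $u$, so its value and its derivative converge to those of $u$. Fatou's lemma applies to the last integral. \hfill$\Box$

{\sc Proof of Theorem \ref{thheavy}.} Suppose that $u\ge2^{d+3}$. By (\ref{linear}), $u_0(o)\le u/2$ whenever $|o|\le2^{-d-2}\kappa u$. Lemma \ref{lemdiff} then gives
\[
\frac{du}{d\lambda}\ge c\,u^{d+2},
\]
with $c>0$ depending only on $d,\kappa,R$ and $\lambda_c$. Since $u$ increases with $\lambda$, this inequality persists up to $\lambda_c$. Integrating it from $\lambda$ to $\lambda_c$ yields
\[
u^{-(d+1)}\ge(d+1)\,c\,(\lambda_c-\lambda).
\]
This bounds $\E N(0)=u-1$, and the bound is trivial when $u<2^{d+3}$.

The mean sojourn time is $\int U(C;\rho)\,\nu(dC)$. As $|C|$ is bounded below, (\ref{pointint}) shows that it is at most a constant times $u/\lambda$. This settles the case $\lambda\ge\lambda_c/2$, and smaller rates follow by monotonicity. \hfill$\Box$

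\begin{rem}\rm
Theorem \ref{thheavy} is also a statement about the hard-sphere gas. Taking $\lambda=(1-1/n)\lambda_c$ in (\ref{mayer}), we get
\[
\sum_{k\le n}|\eta_k|\,\lambda_c^k=O\big(n^{1/(d+1)}\big).
\]
The pressure of the gas is expected to have a singular part of order $(\lambda_c-\lambda)^{\phi}$ at activity $-\lambda$, with a universal exponent $\phi$ \cite{LF}. Our bound says that, if this exponent exists, then $\phi\ge d/(d+1)$. The predicted values are $1/2$ for $d=1$, $5/6$ for $d=2$, and more than 1 for $d\ge3$. Square-root estimates near Shearer's threshold, valid on general graphs, appear in \cite{HSV}. The dimensional reduction formula of \cite{BI} turns the bound above into one for branched polymers in $\R^{d+2}$.
\end{rem}

\section{Explicit Cases and Variants}\label{secline}

\subsection{Hail on a Line}

Let $d=1$, let $C$ be an interval of length $\xi$, and put $\psi(q)=\E[\sigma e^{q\xi}]$. The gas is then a mixture of hard rods. Its Mayer series is studied in \cite{Jansen}, where the convergence criterion behind (\ref{lineformula}) can be found. We give a direct proof.

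\begin{prop}\label{propline}
We have
\begin{equation}\label{lineformula}
\lambda_c=\sup_{q>0}\frac q{\psi(q)} .
\end{equation}
For $\lambda<\lambda_c$, let $q$ be the smallest root of $q=\lambda\psi(q)$. Then
\[
v([0,\ell])=\big(1-\lambda\psi'(q)\big)\,e^{-q\ell},\qquad\ell\ge0 .
\]
\end{prop}

{\sc Proof.} Regard $\nu$ as a measure on lengths, and let $Y(L)=Z(\rho_{[0,L]})$. Singling out the rightmost stone of a packing gives
\[
Y(L)=1-\lambda\int_0^L\int_{\ell\le r}Y(r-\ell)\,\nu(d\ell)\,dr .
\]
As long as $Y>0$, the right derivative $g=-(\log Y)'$ is right-continuous and satisfies
\begin{equation}\label{volterra}
g(L)=\lambda\int_{\ell\le L}\exp\Big(\int_{L-\ell}^Lg\Big)\,\nu(d\ell).
\end{equation}

Suppose that $\lambda\psi(q')<q'$ for some $q'$. If $g\le q'$ on $[0,L)$, then $Y(L)>0$ and $g(L)\le\lambda\psi(q')<q'$. By continuation, $Y>0$ and $g<q'$ everywhere. The same holds at all smaller rates, so $\lambda\le\lambda_c$.

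Conversely, let $\lambda<\lambda_c$. The exponential in (\ref{volterra}) equals $Y(L-\ell)/Y(L)=U([0,\ell];\rho_{[0,L]})$. It increases with $L$ and is at most $U([0,\ell];\rho)<\infty$. So $g$ increases to a finite limit $q$, and $q=\lambda\psi(q)$ by monotone convergence. This proves (\ref{lineformula}).

By convexity, the set of $q'$ with $\lambda\psi(q')<q'$ is a non-empty interval whose left endpoint is the smallest root. As $q\le q'$ for all these $q'$, the limit $q$ is the smallest root.

The heaps counted by $U([0,\ell];\rho^0)$ lie in $(0,\infty)$, so this weight equals $\lim_LY(L-\ell)/Y(L)=e^{q\ell}$. By (\ref{chain}), $U([0,\ell];\rho)=ue^{q\ell}$, where $u=U(0;\rho)$. Then (\ref{pointint}) reads $u=1+u\lambda\psi'(q)$, and (\ref{vU}) concludes the proof. \hfill$\Box$

By Theorem \ref{thmain} and monotone convergence, the system is stable at $\lambda=\lambda_c$ if and only if $\lambda\psi'(q)$ stays bounded away from 1 as $\lambda\uparrow\lambda_c$. Both cases occur.
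\begin{itemize}
\item For rods of unit length, $\lambda_c=1/(e\,\E\sigma)$, and
\[
\E N(0)=\frac q{1-q}\sim\big(2(1-\lambda/\lambda_c)\big)^{-1/2}\qquad\text{as }\lambda\uparrow\lambda_c .
\]
So the system is unstable at $\lambda_c$, and the exponent of Theorem \ref{thheavy} is attained.
\item Let $\sigma=1$. Let $\xi=1$ with probability $1-\delta$, and otherwise let $\xi$ have a density proportional to $e^{-\ell/2}(1+\ell)^{-3}$. Then $\psi$ is finite exactly for $q\le1/2$. For small $\delta>0$ we have $q\psi'(q)/\psi(q)\le3/4$ on $[0,1/2]$. Since $\lambda\psi'(q)=q\psi'(q)/\psi(q)$ at a root, the queue is stable at its critical rate, with a finite mean sojourn time.
\end{itemize}

\subsection{Hail on a Grid}

Let the footprints be finite subsets of $\Z^d$, with Poisson arrivals of rate $\lambda$ at each site. The proofs of Theorems \ref{thmain} and \ref{thlaw} apply, with counting measure in place of volume and single sites in place of balls.

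For the pairs $\{i,i+1\}$ of \cite{BF}, the partition functions of intervals satisfy $Y_n=Y_{n-1}-\lambda\E\sigma\,Y_{n-2}$. This gives $\lambda_c\E\sigma=1/4$. For the translates of $\{0,e_1,e_2\}$ in $\Z^2$, the gas is the hard hexagon model. According to Baxter's solution \cite{Baxter,Dhar}, $\lambda_c\E\sigma=(5\sqrt5-11)/2$, and the mean queue diverges with exponent $1/6$.

\subsection{First Fit}

Suppose now that the stones present are scanned from the youngest to the oldest, and that each one is served unless it overlaps a stone already chosen. The finite recursion of Lemma \ref{lemconstr} still defines a unique solution, and $D_i$ still depends only on stone $i$ and on later stones. So the system started empty converges to a unique stationary regime whenever the latter is locally finite.

By induction along the recursion, no stone leaves later than under (\ref{evol}). This discipline is therefore stable whenever $\eta(-\lambda)$ converges.

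It is also stable if $\rho([F_x])\le\theta<1$ for almost all $x$. Indeed, while a stone is present, either it or a later stone overlapping it is in service. Its sojourn time is thus at most an M/G/1 busy period with initial work $\sigma$ and load at most $\theta$. The mean of this busy period is at most $\sigma/(1-\theta)$. Every bounded set $A$ is covered by finitely many translates of a footprint with non-empty interior, so $\E N(A)\le\rho([A])/(1-\theta)<\infty$.

\section{Conclusion}

Several questions remain. The first ones concern the model of this paper.
\begin{itemize}
\item For equal balls in dimension $d\ge2$, is the queue stable at $\lambda=\lambda_c$? By Theorem \ref{thmain}, this is the question of whether the Mayer series converges at $-\lambda_c$. The predicted exponents suggest that it does exactly when $d\ge3$.
\item For $d\ge2$, does the union of the stones present percolate at some stable rate?
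\end{itemize}
The others concern the remaining disciplines.
\begin{itemize}
\item What is the critical rate of first fit, in either order of scanning?
\item Is there any footprint law, with genuinely spatial interaction, for which the FCFS critical rate can be computed?
\end{itemize}

\section{Appendix}

{\sc Proof of Proposition \ref{propwindow}.} Let $b$ be the total mass of $\beta$. The state $\omega_t$ is a Markov process. Write $\Phi_s$ for its deterministic evolution in the absence of arrivals, in which a stone is removed when its residual height reaches 0. Write $\omega+(x,\sigma)$ for the state obtained by putting a new stone on top of $\omega$, and let
\[
Jf(\omega)=\int f\big(\omega+(x,\sigma)\big)\,\beta(dx,d\sigma).
\]

{\em Step 1. Invariance.} Let $g$ be bounded and measurable, let $\theta>0$, and put $f(\omega)=\E_\omega\int_0^\infty e^{-\theta t}g(\omega_t)\,dt$. Conditioning on the first arrival gives
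\[
f(\omega)=\int_0^\infty e^{-(\theta+b)s}(g+Jf)(\Phi_s\omega)\,ds .
\]
Hence, with $h=(\theta+b)f-g-Jf$,
\begin{equation}\label{flow}
f(\Phi_t\omega)-f(\omega)=\int_0^th(\Phi_s\omega)\,ds .
\end{equation}
In particular $h$ vanishes at the empty state.

Fix the positions, the heights and the orientation of a non-empty heap, and let $I$ be its set of top stones. The residual heights range over the box $\prod_i(0,\sigma_i]$. Inside this box, $\Phi$ is the translation which lowers the coordinates in $I$ at unit speed. Its lines enter through the faces $\{r_i=\sigma_i\}$ and leave through the faces $\{r_i=0\}$, $i\in I$. Integrating (\ref{flow}) over these lines gives
\[
\int h\,dr=\sum_{i\in I}\int\big(f|_{r_i=0}-f|_{r_i=\sigma_i}\big)\prod_{j\ne i}dr_j .
\]
A heap with a marked top stone is the same thing as an arbitrary heap together with a new stone put on top of it. We may therefore sum over heaps to get
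\[
\int h\,d\mu=\int\!\!\int\Big(f(\omega)-f\big(\omega+(x,\sigma)\big)\Big)\,\beta(dx,d\sigma)\,\mu(d\omega)=\int(bf-Jf)\,d\mu .
\]
All the terms are integrable, because $f$ is bounded and $\mu$ and $\beta$ are finite. By the definition of $h$, this says that $\theta\int f\,d\mu=\int g\,d\mu$.

In other words, let $\omega_0$ have law $\pi=\mu/H(m)$, and let $\tau$ be an independent exponential time of rate $\theta$. Then $\omega_\tau$ has law $\pi$.

{\em Step 2. Identification.} The initial stones lie below all later ones and do not affect them. Erasing them from $\omega_t$ leaves the state $\omega'_t$ of the system started empty. So $\PP(\omega'_\tau=\emptyset)\ge1/H(m)$ for every $\theta$. Letting $\theta\to0$, we see that the stationary system is empty with probability at least $1/H(m)$. By Lemma \ref{lem01}, the stationary state is a.s.\ finite. The law of $\omega'_t$ then converges to the stationary law in total variation.

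By the ergodic theorem, the stationary system is empty during a set of positive times of infinite measure, and at those times $\omega'_t$ is empty too. At each such time an initial stone melts, if any is left. All the initial stones have therefore left after a finite time, and from then on $\omega_t=\omega'_t$. Letting $\theta\to0$ once more shows that the stationary law is $\pi$. \hfill$\Box$

\begin{thebibliography}{99}
\small
\bibitem{AM} S. Abbes and J. Mairesse. Uniform and Bernoulli measures on the boundary of trace monoids. \emph{J. Combin. Theory Ser. A} 135 (2015).
\bibitem{BCF} F. Baccelli, H. A. Chang-Lara and S. Foss. Shape theorems for Poisson hail on a bivariate ground. arXiv:1403.2166.
\bibitem{BF} F. Baccelli and S. Foss. Poisson hail on a hot ground. \emph{J. Appl. Probab.} 48A (2011). arXiv:1105.2070.
\bibitem{Baxter} R. J. Baxter. Hard hexagons: exact solution. \emph{J. Phys. A} 13 (1980).
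\bibitem{BI} D. C. Brydges and J. Z. Imbrie. Branched polymers and dimensional reduction. \emph{Ann. of Math.} 158 (2003).
\bibitem{CF} P. Cartier and D. Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Math. 85, Springer, 1969.
\bibitem{Dhar} D. Dhar. Exact solution of a directed-site animals-enumeration problem in three dimensions. \emph{Phys. Rev. Lett.} 51 (1983).
\bibitem{FKM} S. Foss, T. Konstantopoulos and T. Mountford. Power law condition for stability of Poisson hail. \emph{J. Theoret. Probab.} 31 (2018). arXiv:1410.0911.
\bibitem{Groeneveld} J. Groeneveld. Two theorems on classical many-particle systems. \emph{Phys. Lett.} 3 (1962).
\bibitem{HSV} N. J. A. Harvey, P. Srivastava and J. Vondr\'ak. Computing the independence polynomial: from the tree threshold down to the roots. \emph{Proc. SODA}, 2018.
\bibitem{HT} C. Hofer-Temmel. Shearer's point process, the hard-sphere model, and a continuum Lov\'asz local lemma. \emph{Adv. Appl. Probab.} 49 (2017).
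\bibitem{Jansen} S. Jansen. Cluster and virial expansions for the multi-species Tonks gas. \emph{J. Stat. Phys.} 161 (2015).
\bibitem{Kelly} F. P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.
\bibitem{LF} S.-N. Lai and M. E. Fisher. The universal repulsive-core singularity and Yang--Lee edge criticality. \emph{J. Chem. Phys.} 103 (1995).
\bibitem{MW} T. Mountford and Z. Wang. Stable systems with power law conditions for Poisson hail. arXiv:2102.07406.
\bibitem{Penrose} O. Penrose. Convergence of fugacity expansions for fluids and lattice gases. \emph{J. Math. Phys.} 4 (1963).
\bibitem{SS} A. D. Scott and A. D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.} 118 (2005).
\bibitem{Shearer} J. B. Shearer. On a problem of Spencer. \emph{Combinatorica} 5 (1985).
\bibitem{Ueltschi} D. Ueltschi. Cluster expansions and correlation functions. \emph{Moscow Math. J.} 4 (2004).
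\bibitem{Viennot} G. X. Viennot. Heaps of pieces, I: basic definitions and combinatorial lemmas. In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer, 1986.
\end{thebibliography}

\end{document}
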